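\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\statement}[1]{\par\vspace{0.3cm}\noindent\textbf{#1:}\ }
\begin{document}
\title{Exact gluing with Brill waves\\ and the energy balance of Corvino's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We attach a Schwarzschild end to two-black-hole Brill-Lindquist data
across an annulus $R<r<S$, using Brill waves and solving the constraint
exactly. Let the data have mass $M$ and quadrupole moment $Q$. For large
$R$ and $S\geq2R$, the infimum of the change in mass lies between two
expressions of the form $c_1Q^2/S^5-c_2M^2Q^2/R^7$. The lower bound
extends to gluings with no symmetry which need not be small perturbations.
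Thus the energy can be reduced at every inner radius, but the outer radius
must exceed a threshold of order $R^{7/5}M^{-2/5}$. For large $S=2R$ the
energy increases, contrary to a first-order argument of Giulini and
Holzegel. No Brill-wave gluing has minimal energy.
\end{abstract}

\section{Introduction}
A simulation of colliding black holes inherits whatever radiation is
present in its initial data. For the time-symmetric data of Brill and
Lindquist~\cite{BL} this radiation reaches out to spacelike infinity.
Valiente Kroon~\cite{VK} found that at early retarded times $u$ the Bondi
mass falls short of the ADM mass by a term of order $|u|^{-7}$, quadratic
in the Newman-Penrose constants. Corvino's construction~\cite{Corvino}
replaces the far region by an exact Schwarzschild end, at the price of new
waves on a gluing annulus. It does not tell us the sign of the resulting
change in energy.

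Giulini and Holzegel~\cite{GH} made this question concrete by taking the
metric on the annulus $R<r<2R$ to be a Brill wave. They worked to first
order in $1/R$ and concluded that the mass can be lowered by an amount of
order $R^{-2}$. They asked for a proof of energy reduction for the full
equation, and whether shrinking the gluing radius leads to data of least
energy.

Later work on this problem has been numerical, and it did not confirm the
reduction. Doulis and Rinne~\cite{DR} found an increase of the mass, even
for wide annuli. Pook-Kolb and Giulini~\cite{PG} glued ends of different
masses at a fixed radius, generically with an increase. Daszuta and
Frauendiener~\cite{DF} also saw no decrease.

Here we answer both questions of~\cite{GH} and determine the size of the
effect. If the gluing takes place on $R<r<S$, the best possible change of
the mass $M$ is
\begin{equation}
\label{law}
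c_1\,\frac{Q^2}{S^5}-c_2\,\frac{M^2Q^2}{R^7}\,,
\end{equation}
in the sense of upper and lower bounds of this form with positive
constants. Here $Q$ is the quadrupole moment of the holes. The first term
is the cost of screening $Q$. The second is the gain, and it has the same
seventh power as the loss of Bondi mass. Reduction is therefore possible,
but for large $R$ neither on the annulus nor at the rate proposed
in~\cite{GH}. Section~\ref{sec:brill} proves this for Brill waves
(Theorems~1 and~2). Section~\ref{sec:general} shows that other gluings
cannot improve on (\ref{law}), unless they shield the holes from infinity
(Theorem~3).

\section{Corvino's construction and the energy}
Corvino interpolates between the given metric and a Schwarzschild metric on
a distant annulus, and restores the constraint by a small correction
supported there. The exterior mass is fixed by a solvability condition.
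The obstruction-free gluing theorems~\cite{CR,MOT} allow the exterior
parameters to be prescribed, provided that enough energy is \emph{added}.

There is also a general reason to expect that energy can be removed.
Extensions of least mass are static~\cite{Corvino,AJ}, and Brill-Lindquist
data are not. This says nothing about the size of the gain or the width of
the annulus, and the deformations involved do not preserve the Brill form.
In the other direction, An and Huang~\cite{AH} recently proved that nearly
flat static extensions minimize the mass within a small weighted
$C^{2,\alpha}$ neighbourhood. Our lower bounds are not confined to such a
neighbourhood.

We shall obtain exact solutions by first solving an inequality, and then
converting the excess curvature into short waves. This idea goes back to
Nash~\cite{Nash}. For scalar curvature see Lohkamp~\cite{Lohkamp}, and the
exact local result of Touati and Wan~\cite{TW}. Those works vary general
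metrics. Within the Brill form the equation has infinitely many
solvability conditions, and we need a different construction.

\section{Exact gluing with Brill waves}
\label{sec:brill}
\subsection{Brill-Lindquist data}
The interior metric is $\Psi^4\delta$, with
\begin{equation}
\Psi=1+\frac{a_1}{|x-\xi_1|}+\frac{a_2}{|x-\xi_2|}\,,\qquad a_1,a_2>0\,.
\end{equation}
The masses need not be equal. The punctures lie on the $z$-axis at distance
$d>0$ from each other, and $a_1\xi_1+a_2\xi_2=0$. Let $P_l=P_l(\cos\theta)$
be the Legendre polynomials and $h_l=r^{-l-1}P_l$. For $r>\max|\xi_i|$,
\begin{equation}
\Psi=1+Ah_0+\sum_{l\geq2}\alpha_lh_l\,,\qquad
A=a_1+a_2\,,\qquad \alpha_2=\frac{a_1a_2d^2}{A}\,.
\end{equation}
The mass is $M=2A$ and the quadrupole moment is $Q=2\alpha_2$. Throughout,
$a_1,a_2,d$ are fixed, and the meaning of `large $R$' may depend on them.

\subsection{Brill waves}
Fix $S>R>\max|\xi_i|$ and consider the metrics~\cite{Brill}
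\begin{equation}
\label{metric}
g=e^{2U}\bigl(e^{2q}(d\rho^2+dz^2)+\rho^2d\varphi^2\bigr)\,.
\end{equation}
Put $U_m=2\log(1+m/2r)$. We call $(U,q)$ an \emph{admissible pair of mass}
$m>0$ if
\begin{itemize}
\item $U$ and $q/\rho^2$ are smooth axisymmetric functions on
$\mathbb{R}^3\setminus\{\xi_1,\xi_2\}$,
\item $(U,q)=(2\log\Psi,0)$ for $r\leq R$,
\item $(U,q)=(U_m,0)$ for $r\geq S$.
\end{itemize}
Then $g$ is smooth, also on the axis. Its scalar curvature is
$-2e^{-2U-2q}E$, where
\begin{equation}
\label{E}
E(U,q)=\Delta_2q+2\Delta U+|\nabla U|^2=\Delta_2q+4\,\frac{\Delta\psi}{\psi}\,,
\qquad \psi=e^{U/2}\,.
\end{equation}
Here $\Delta_2=\partial_\rho^2+\partial_z^2$, and $\Delta$ is the flat
Laplacian of $\mathbb{R}^3$. A \emph{Brill gluing} is an admissible pair
with $E=0$. We write $\cM(R,S)$ for the set of masses of Brill
gluings.\footnote{In~\cite{GH} the conformal factor is parametrized as
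$\beta\Psi+(1-\beta)(1+m/2r)$. We take $\psi$ itself as the unknown. Our
lower bounds thus cover every choice of $\beta$, while our solutions define
$\beta$ only where $\Psi\neq1+m/2r$.}

\subsection{The mathematical problem}
We have to solve $E=0$ on the half annulus $H=\{R<r<S,\ \rho>0\}$ of the
$(\rho,z)$-plane, with both Dirichlet and Neumann conditions for $q$.
With $w=U+\log\rho$ one has
\begin{equation}
\label{pert}
E(U+v,\,q+p-2v)=E(U,q)+\Delta_2p+\cN(v)\,,\qquad
\cN(v)=2\nabla w\cdot\nabla v+|\nabla v|^2\,.
\end{equation}
The new pair is admissible if $v$ and $p$ are \emph{flat}, by which we mean
that they are smooth and vanish with all derivatives at the boundary.

Both $\Delta_2$ and $\cN$ are conformally covariant in the plane. Let
$\Phi$ be a conformal map from the unit disc $D$ onto $H$. It extends
analytically, with non-zero derivative, across $\partial D$, except at the
preimages of the four right-angled corners. There it behaves like a square
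root. Hence flat functions on $H$ correspond to flat functions on $D$.
The distortion theorem gives
\begin{equation}
\label{tempered}
|\partial^k(w\circ\Phi)|\leq C_k(1-|x|)^{-k}\,,\qquad k\geq1\,.
\end{equation}

Let $\cP$ be the set of positive solutions of $\Delta_2\lambda=0$ on $H$
with $\lambda(\Phi(0))=1$. It is convex, and compact for locally uniform
convergence. We have $\int_D\lambda\circ\Phi=\pi$, and
$|\Phi'|\leq C/(\varrho\circ\Phi)$ with $\varrho=\min(r-R,S-r)$. Therefore
\begin{equation}
\label{weight}
\int_H\lambda\,|f|\,d\rho\,dz\leq C\sup_H\frac{|f|}{\varrho^2}
\qquad\text{for all }\lambda\in\cP\,.
\end{equation}
We call an admissible pair \emph{strict} if
\begin{equation}
\label{strict}
\int_H\lambda\,E(U,q)\,d\rho\,dz<0\qquad\text{for all }\lambda\in\cP\,.
\end{equation}
This holds, for example, if $E\leq0$ and $E\not\equiv0$. We show next that
it suffices to solve this inequality.

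\subsection{From the inequality to the equation}
\label{sec:exact}
Let $(U,q)$ be strict. We first make $E$ flat at the axis. The equation
$\Delta_2q'=-E$ has a formal solution $\sum_{k\geq1}q'_k(r)\theta^{2k}$ at
$\theta=0$. Its coefficients are found recursively and are supported in
$[R,S]$. The same holds at $\theta=\pi$. Borel's lemma turns these series
into a function $q'$ such that $(U,q+q')$ is admissible and has flat $E$.
The function $q'\circ\Phi$ is smooth on $\overline D$ and vanishes with its
gradient on $\partial D$. Green's formula for $\lambda(\Phi(tx))$,
$t\uparrow1$, then gives $\int_H\lambda\Delta_2q'=0$. So the new pair is
still strict.

We now work on $D$ and write $w$ for $w\circ\Phi$. The function
$\mu=-|\Phi'|^2E\circ\Phi$ is flat, and we seek flat $v,p$ with
\begin{equation}
\label{disc}
\Delta_2p+\cN(v)=\mu\,.
\end{equation}
We shall sweep $\mu$ onto a sequence of circles, in the manner of
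Poincar\'e's balayage, and imitate the swept mass by small bumps in $v$.

For $j\geq3$ let $\gamma_j$ be the circle of radius $s_j=1-1/j$. Denote its
normalized arc length by $d\sigma$ and its Poisson kernel by
$\Pi_j(x,y)=(s_j^2-|x|^2)/|x-y|^2$. For each $K$ choose
$\vartheta_K\in C_c^\infty(D)$ which is orthogonal to all polynomials of
degree less than $K$ and has $\int|\nabla\vartheta_K|^2=1$.

Suppose $b>0$ is a continuous function on $\gamma_j$ and $n\geq j^6$. Cut
$\gamma_j$ into $n$ equal arcs $I_k$ with midpoints $x_k$, and put
\begin{equation}
\label{bumps}
v[b,n,K](x)=\sum_{k=1}^n\Bigl(\int_{I_k}b\,d\sigma\Bigr)^{1/2}
\vartheta_K\bigl(n(x-x_k)\bigr)\,.
\end{equation}
The bumps have disjoint supports, also for different $j$. Let
$\lambda=\Pi_{j+1}(\cdot,y)$ with $y\in\gamma_{j+1}$. On
$|x|\leq s_j+j^{-6}$ we have $|\partial^k\lambda|\leq C_kj^{2k+2}$. For the
function (\ref{bumps}) this gives
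\begin{equation}
\label{quad}
\Bigl|\int_D\lambda\,\cN(v)-\int_{\gamma_j}\lambda\,b\,d\sigma\Bigr|
\leq C\,\|b\|_\infty\frac{j^4}{n}
+C'_K\,\|b\|_\infty^{1/2}\,\frac{j^{2K+6}}{n^{K+3/2}}\,.
\end{equation}
Indeed, the $k$-th bump has energy $\int_{I_k}b\,d\sigma$, and $\lambda$
varies by $O(j^4/n)$ over the bump and its arc. This accounts for the first
term. The linear part of $\cN$ contributes $-2\int v\,\dv(\lambda\nabla w)$.
On each bump we subtract from $\dv(\lambda\nabla w)$ its Taylor polynomial
of degree $K-1$. By (\ref{tempered}) the remainder is
$O(j^{2K+6}n^{-K})$. Each bump has area $O(n^{-2})$, and the amplitudes sum
to at most $(n\|b\|_\infty)^{1/2}$. This gives the second term.

Choose integers $K_j\leq j$ which increase to infinity in steps of at most
one, so slowly that for all large $j$
\begin{equation}
\label{slow}
C'_{K_j}\leq j\,,\qquad\|\vartheta_{K_j}\|_{C^{K_j}}\leq j\,,\qquad
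\sup_{|x|\geq s_{j-1}}|\mu|\leq j^{-K_j-4}\,.
\end{equation}
This is possible because for each fixed $K$ the three inequalities hold
eventually. Put $\epsilon_j=j^{-K_j}$, so that
$\epsilon_j\leq e(j+1)\epsilon_{j+1}$. Starting at a large index $J$, we
define recursively
\begin{equation}
\begin{split}
\nu_j&=\mu\,1_{\{|x|\leq s_{j-1}\}}-\sum_{J\leq i<j}\cN(v_i)
-\Bigl(\sum_{i>j}\epsilon_i\Bigr)\delta_0\,,\\
b_j(y)&=\int\Pi_j(x,y)\,d\nu_j(x)\,,\qquad v_j=v[b_j,n_j,K_j]\,.
\end{split}
\end{equation}
Here $n_j=j^6$ for $j>J$, and $n_J\geq J^6$ is chosen below. The signed
measure $\nu_j$ is supported strictly inside $\gamma_j$. It has the same
integrals against harmonic functions as $b_j\,d\sigma$. We must check that
$b_j$ stays positive.

On $|x|\leq s_{J-1}$ we have $\Pi_J\leq4(1-|x|)^{-2}$. Since $\mu$ is flat,
\[
b_J(s_Jy)\longrightarrow\int_D\frac{1-|x|^2}{|x-y|^2}\,\mu(x)\,dx
\qquad(J\to\infty)\,,
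\]
uniformly for $|y|=1$. The limit is continuous, and it is positive by
(\ref{strict}). So for large $J$ the function $b_J$ is positive, and it is
bounded independently of $J$.

Next, with $\lambda=\Pi_{j+1}(\cdot,y)$,
\begin{equation}
b_{j+1}(y)=\epsilon_{j+1}+\int_{s_{j-1}<|x|\leq s_j}\lambda\mu
+\Bigl(\int_{\gamma_j}\lambda\,b_j\,d\sigma-\int_D\lambda\,\cN(v_j)\Bigr)\,.
\end{equation}
The second term is $O(\epsilon_jj^{-2})$ by (\ref{slow}). For $j=J$ we make
the bracket equally small by taking $n_J$ large in (\ref{quad}). For $j>J$
the bracket is $O(\epsilon_jj^{-2})$ by (\ref{quad}) and (\ref{slow}),
provided $0<b_j\leq\frac32\epsilon_j$. The constants do not depend on $J$,
and $\epsilon_jj^{-2}=O(\epsilon_{j+1}/j)$. For large $J$, induction gives
\begin{equation}
\label{bj}
\tfrac12\epsilon_j\leq b_j\leq\tfrac32\epsilon_j\qquad\text{for all }j>J\,.
\end{equation}

It follows that $\|v_j\|_{C^k}\leq Cj^{6k+1-K_j/2}$ once $j>J$ and
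$K_j\geq k$. This decays faster than any power of $j$, so $v=\sum v_j$ is
flat. Also $|v|\leq CJ^{-2}$, and $\cN(v)=\sum\cN(v_j)$ because the
supports are disjoint. For every harmonic polynomial $h$, (\ref{bj}) gives
\[
\int_Dh\,(\mu-\cN(v))=\lim_j\int h\,d\nu_j
=\lim_j\int_{\gamma_j}h\,b_j\,d\sigma=0\,.
\]
The potential $p=\frac1{2\pi}\log|\cdot|*(\mu-\cN(v))$ therefore vanishes
outside $D$. It is smooth on the plane, hence flat, and it solves
(\ref{disc}). Returning to $H$ and using (\ref{pert}) we obtain

\statement{Lemma} If $(U,q)$ is a strict admissible pair, there is a Brill
gluing $(U',q')$ on the same annulus and with the same mass. One can make
$\sup|U'-U|$ as small as desired.

\subsection{The attainable masses}
Conversely, let $(U,q)$ be a Brill gluing of mass $m$. We claim that no
$\lambda\in\cP$ satisfies the planar equation
\begin{equation}
\label{kid}
\dv(\lambda\nabla w)=0\quad\text{on }H\,.
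\end{equation}
Suppose one does, and put $w_0=2\log\Psi+\log\rho$. The $P_2$-coefficient
of $\Psi+2r\partial_r\Psi$ at $r=R$ is $-5\alpha_2R^{-3}\neq0$. So there is
a point of the open inner arc at which $\partial_rw_0\neq0$. Near this
point (\ref{kid}) is a linear ordinary differential equation for $\lambda$
along curves transverse to the arc. Hence $\lambda$ is smooth and positive
up to the arc, and $\dv(\lambda\nabla w_0)$ vanishes there to infinite
order.

In particular the harmonic function $\lambda$ obeys a regular oblique
boundary condition with analytic coefficients. It therefore continues
analytically across the arc~\cite[Ch.\,6]{Morrey}. The analytic function
$\dv(\lambda\nabla w_0)$ must then vanish identically near the point. Thus
$w$ solves (\ref{kid}) on both sides of the arc. This is an elliptic
equation for $w$ with analytic coefficients, so $w$ is analytic and equals
$w_0$ on all of $H$. But $\Psi$ is not constant on $r=S$. This proves the
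claim.

By compactness there are finitely many $v_i\in C_c^\infty(H)$ such that the
vector $(\int\lambda\nabla w\cdot\nabla v_i)_i$ is non-zero for every
$\lambda\in\cP$. These vectors form a compact convex set, which we can
separate from the origin. So some linear combination $v$ has
$\int\lambda\nabla w\cdot\nabla v\leq-1$ on $\cP$. For a small fixed $t>0$,
\[
\int_H\lambda\,E(U+tv,q-2tv)\leq-2t+Ct^2\leq-t\qquad(\lambda\in\cP)\,.
\]
Now add $\chi(r)(U_{m'}-U_m)$ to $U+tv$, where $\chi$ rises from $0$ to $1$
within $(R,S)$. The change of $E$ vanishes outside the annulus and is
$O(|m'-m|)$ in $C^2$. By (\ref{weight}) we get a strict pair of mass $m'$
for all $m'$ near $m$. By the Lemma, $\cM(R,S)$ is open.

It is also connected. Let $(U^i,q^i)$, $i=0,1$, be Brill gluings with
masses $m_0<m_1$, and let $m_0<m<m_1$. Choose $t\in(0,1)$ such that the
radial function $\kappa=U_m-(1-t)U_{m_0}-tU_{m_1}$ vanishes at $S$. Since
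$rU_m'=2(e^{-U_m/2}-1)$ is strictly convex in $U_m$, we have
$\kappa'(S)<0$. The pair $(\bar U,\bar q)=(1-t)(U^0,q^0)+t(U^1,q^1)$
satisfies
\[
E(\bar U,\bar q)=-t(1-t)|\nabla(U^1-U^0)|^2\not\equiv0\quad\text{on }H\,.
\]
Let $\chi$ increase from $0$ to $1$ on $[S-2\epsilon,S-\epsilon]$, and put
$\kappa_\epsilon=\int_S^r\chi\kappa'$. For small $\epsilon$ we have
$\chi'\kappa'\leq0$. Together with $\chi^2\leq\chi$ this gives
\[
E(\bar U+\kappa_\epsilon,\bar q)\leq
(1-\chi)\,E(\bar U,\bar q)+\chi\,E(\bar U+\kappa,\bar q)\,.
\]
Integrate against $\lambda\in\cP$ and let $\epsilon\to0$. The first term
stays below a negative constant, by Harnack's inequality. The second tends
to zero uniformly by (\ref{weight}), because $E(\bar U+\kappa,\bar q)$
vanishes for $r\geq S$. For $r\leq S-2\epsilon$ the function
$\kappa_\epsilon$ is a constant of size $O(\epsilon)$. Removing it near
$r\leq R$ with a fixed cutoff changes the integral by $O(\epsilon)$. The
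result is a strict pair of mass $m$, and we have

\statement{Theorem 1} Let $S>R>\max|\xi_i|$. A Brill gluing of mass $m$
exists if and only if the inequality (\ref{strict}) has an admissible
solution of mass $m$. The set $\cM(R,S)$ is an open interval, possibly
empty. In particular no Brill gluing has least energy, whether the radii
are fixed or allowed to vary.

\subsection{Lowering the energy}
\label{sec:upper}
We now construct pairs with $E\leq0$ on the model annulus $1<r<\sqrt2$.
Fix a compact interval $I\subset(1,\sqrt2)$ of positive length. For $q$
supported in $r\in I$, with $q/\rho^2$ smooth, put
\[
\langle X,q\rangle=\frac1{16\pi}\int X\Delta_2q\,d^3x
=\frac18\int q\,\Delta_2(\rho X)\,d\rho\,dz\,.
\]
Given $\psi$, the decaying solution of $4\Delta f+\psi\Delta_2q=0$ is
\begin{equation}
\label{newton}
f=\sum_l\langle\psi h_l,q\rangle\,r^lP_l\quad\text{(inside)}\,,\qquad
f=\sum_l\langle\psi\,r^lP_l,q\rangle\,h_l\quad\text{(outside)}\,,
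\end{equation}
where `inside' and `outside' refer to the supporting shell.

Let $X$ be one of $h_0$, $h_2$, $h_0h_2$ or $r^lP_l$ with $2\leq l\leq5$,
and let $k$ be its degree of homogeneity. Then
$\Delta_2(\rho X)=r^{k-1}\sin\theta\,\Theta(\cos\theta)$, where the
polynomial $\Theta$ has the parity of $X$ under $z\mapsto-z$. It is not
zero. For harmonic $X$ this follows from
$\Delta_2(\rho X)=\partial_\rho X$, and for the remaining one from
$\rho h_0h_2=r^{-3}(3\sin3\theta-\sin\theta)/8$. We put
\[
q[X]=B(r)\sin^2\theta\,\Theta(\cos\theta)\,,\qquad B\in C_c^\infty(I)\,.
\]
Consider the products $X'$ of one of $1,h_0,h_2,h_3$ with some $h_l$ or
$r^lP_l$. As $\Delta_2q[X]$ is a polynomial in $\cos\theta$, all but
finitely many of them pair to zero with $q[X]$, whatever $B$ is. For $X'$
of degree $k'$ the pairing is a multiple of $\int Br^{k'}dr$. By
prescribing finitely many moments of $B$ we can therefore arrange that
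\begin{equation}
\label{dual}
\langle X,q[X]\rangle=1\,,\qquad
\langle X',q[X]\rangle=0\ \text{ if $X'$ and $X$ differ in degree or parity}\,.
\end{equation}

First take $\psi=1+Ah_0$ in (\ref{newton}). The wave $q_l=q[r^lP_l]$
produces a function $f_l$ which is $0$ inside and $h_l$ outside. The wave
$q[h_0]$ produces $f_0$, which is $1$ inside and $A/r$ outside. Choose
$\zeta(r)\geq0$ with support in $(1,\sqrt2)$ and $\zeta=1$ on $I$. The
decaying solution of $4\Delta\omega=-\zeta$ is a constant $\omega_0>0$
inside and $\omega_1/r$ outside, with $\omega_1>0$. Then
$f_*=\omega-\omega_0f_0$ and $q_*=-\omega_0q[h_0]$ satisfy
\begin{equation}
\label{star}
4\Delta f_*+(1+Ah_0)\Delta_2q_*=-\zeta\,,\qquad
f_*=\begin{cases}0&r\leq1\,,\\(\omega_1-\omega_0A)/r&r\geq\sqrt2\,.\end{cases}
\end{equation}
For $0\leq A\leq1$ all these functions obey numerical bounds on the annulus.

Let $R$ be large and $S\geq2R$. We modify the data on two disjoint annuli.

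\medskip\noindent
\emph{The gain, on $R<r<\sqrt2R$.} Take $R$ as the unit of length. Then
$A=O(\epsilon)$ and $\alpha_l=O(\epsilon^{l+1})$, where $\epsilon$ is the
inverse of the unit. The product $\eta=A\alpha_2$ is a fixed positive
multiple of $\epsilon^4$. Apply (\ref{newton}) with
\[
\psi=1+Ah_0+\alpha_2h_2+\alpha_3h_3\,,\qquad
\tilde q=q[h_0h_2]-A\,q[h_2]-\alpha_2\,q[h_0]\,.
\]
By (\ref{dual}) only even products of degree $-4$, $-3$ or $-1$
contribute. Inside, the coefficient for $l=0$ is $-\alpha_2+\alpha_2=0$,
that for $l=2$ is $-A+A=0$, and the others vanish term by term. Outside,
the coefficient for $l=0$ is
\[
A\langle h_0,\tilde q\rangle+\alpha_2\langle h_2,\tilde q\rangle=-2\eta\,.
\]
Those for $l=1,2,3$ are $O(A\alpha_3)$, $O(\alpha_2^2)$ and
$O(\alpha_2\alpha_3)$, and the others vanish. We subtract these three terms,
multiplied by a cutoff $\chi(r)$ which rises from $0$ to $1$ within $I$.
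This leaves a function $\tilde f$ which is $0$ inside and $-2\eta/r$
outside, with $4\Delta\tilde f+\Psi\Delta_2\tilde q=O(\epsilon^5)$.

Let $L$ be a numerical constant larger than
$1+\sup|\tilde f\Delta_2\tilde q|$, and set
\[
\tau=\frac{\eta}{L\omega_1}\,,\qquad
\psi=\Psi+\tau\tilde f+L\tau^2f_*\,,\qquad q=\tau\tilde q+L\tau^2q_*\,.
\]
By (\ref{E}) and (\ref{star}),
\[
\psi E=-L\tau^2\zeta+\tau^2\tilde f\Delta_2\tilde q+O(\epsilon^9)\,.
\]
The last two terms are supported in $I$, and $\tau^2$ is of order
$\epsilon^8$. So $E\leq0$ and $E\not\equiv0$ for large $R$. Outside the
annulus $\psi$ equals $\Psi'=\Psi+(A'-A)/r$, where $A'-A=O(\epsilon^8)$ and
\[
A'-A\leq-2\eta\tau+L\omega_1\tau^2=-\frac{\eta^2}{L\omega_1}\,.
\]
In the original units $\eta=MQ/4R^4$. The mass has dropped by at least
$cM^2Q^2/R^7$, with $c=1/(8L\omega_1)$.

\medskip\noindent
\emph{The cost, on $S/\sqrt2<r<S$.} Now take $S/\sqrt2$ as the unit, with
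inverse $\epsilon$, and form $f_l,f_*$ with $A'$ in place of $A$. Set
\[
\psi=\Psi'-\sum_{l=2}^5\alpha_lf_l-\chi\sum_{l\geq6}\alpha_lh_l
+L'\alpha_2^2f_*\,,\qquad
q=-\sum_{l=2}^5\alpha_lq_l+L'\alpha_2^2q_*\,.
\]
Then
\[
\psi E=-L'\alpha_2^2\zeta+\alpha_2^2(f_2-h_2)\Delta_2q_2+O(\epsilon^7)\,.
\]
Again the last two terms are supported in $I$, and $\alpha_2^2$ is of order
$\epsilon^6$. A large numerical $L'$ makes $E\leq0$. Outside the annulus
$\psi$ is exactly Schwarzschild. In the original units the mass has risen
by at most a numerical multiple of $Q^2/S^5$.

The two steps together give a strict pair, and the Lemma turns it into a
Brill gluing.

\subsection{A lower bound}
We use a weighted form of Brill's mass formula~\cite{Brill}. Let $(U,q)$ be
any Brill gluing and put $v=U-2\log\Psi$. Then $v=0$ for $r\leq R$ and
$v\sim(m-M)/r$ at infinity. The constraint reads
\[
\Delta_2q+2\Psi^{-1}\Delta(\Psi v)+|\nabla v|^2=0\,.
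\]
Multiply by $n=1-A^2/r^2$ and integrate over $r>R$. Since
$\Delta_2(\rho n)=0$, the first term drops out, and
\begin{equation}
\label{brillid}
8\pi(m-M)=\int\Bigl(n|\nabla v|^2+2v\,\Psi\Delta\frac n\Psi\Bigr)d^3x\,.
\end{equation}
Expansion in $1/r$ gives
\[
\frac n\Psi=1-\frac Ar-\sum_{l\geq2}\alpha_lh_l+\frac{MQ}{2r^4}P_2+O(r^{-5})\,,
\qquad \Psi\Delta\frac n\Psi=\frac{3MQ}{r^6}P_2+O(r^{-7})\,.
\]
Let $V=\frac12MQ\,(r^{-4}-R^{-1}r^{-3})P_2$ for $r\geq R$, and $V=0$ for
$r\leq R$. For $r>R$ we have $\Delta V=3MQP_2/r^6$. In the norm of
$L^2(\mathbb{R}^3)$,
\[
\|\nabla V\|^2=-\int_{r>R}V\Delta V
=\frac{6\pi}{5}\Bigl(\frac16-\frac17\Bigr)\frac{M^2Q^2}{R^7}
=\frac{\pi}{35}\,\frac{M^2Q^2}{R^7}\,.
\]
By Hardy's inequality the $O(r^{-7})$ term contributes at most
$CR^{-9/2}\|\nabla v\|\leq R^{-1}\|\nabla v\|^2+O(R^{-8})$ to
(\ref{brillid}). Completing the square we find, with $k=1-O(1/R)$,
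\[
8\pi(m-M)\geq k\,\|\nabla(v-V/k)\|^2-k^{-1}\|\nabla V\|^2-O(R^{-8})\,.
\]
On $r=S$, where $U$ is constant, the $P_2$-coefficient of $v-V/k$ is
$-QS^{-3}(1+O(1/R))$. Among decaying functions whose $P_2$-coefficient on
this sphere is $1$, the least Dirichlet energy is
$\frac{4\pi}5(2+3)S=4\pi S$. It is attained by extending $P_2$ harmonically
to both sides. Together with Section~\ref{sec:upper} this proves

\statement{Theorem 2} For large $R$ and any $S>R$, every Brill gluing
satisfies
\begin{equation}
\label{lower}
m-M\geq\Bigl(\frac12-O(R^{-1})\Bigr)\frac{Q^2}{S^5}
-\Bigl(\frac1{280}+O(R^{-1})\Bigr)\frac{M^2Q^2}{R^7}\,,
\end{equation}
uniformly in $S$. There are numerical constants $c,C>0$ such that for large
$R$ and any $S\geq2R$ there exists a Brill gluing with
\begin{equation}
\label{upper}
m-M\leq C\,\frac{Q^2}{S^5}-c\,\frac{M^2Q^2}{R^7}\,.
\end{equation}
Thus, for large $R$, the energy increases whenever $S^5\leq139\,R^7/M^2$,
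and it can be reduced whenever $S^5>(C/c)\,R^7/M^2$. For \emph{every}
$R>\max|\xi_i|$ it can be reduced by taking $S$ large enough.
\par\vspace{0.3cm}

The last statement holds because a gluing on one annulus is also a gluing
on any larger one.

For $S=2R$ the theorem contradicts the conclusion of~\cite{GH}. The
discrepancy is already present at first order. To that order the constraint
is $\Delta_2q+4\Delta\psi=0$, and $\int\Delta_2q\,d^3x=0$. So $\psi$ has the
same flux through both boundary spheres, and the parameter $b$
of~\cite{GH}, defined by $M-m=2b/R^2$, has to vanish.

The numerical results of~\cite{DR} do fit the power in (\ref{lower}). For
$M=4$, $Q=100$ and $S=2R=100,\,200,\,1000$, the increases reported there
are about $1080$, $870$ and $950$ times $Q^2/S^5$.

\section{Gluing without the Brill ansatz}
\label{sec:general}
\subsection{The class of metrics}
Let $g$ be any smooth metric on $\mathbb{R}^3\setminus\{\xi_1,\xi_2\}$ with
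the following properties. We write $B_s$ for the ball $r\leq s$.
\begin{itemize}
\item[(a)] Its scalar curvature is non-negative, and $g=\Psi^4\delta$ on $B_R$.
\item[(b)] Outside a compact set containing $B_R$, it is isometric to the
region $|y|>S$ of $(1+m/2|y|)^4\delta$, where $S\geq R$ and $m>0$.
\item[(c)] The capacity of $B_{R/2}$ is at least $R/\Lambda$.
\end{itemize}
The capacity is the infimum of $\frac1{4\pi}\int|\nabla f|_g^2\,dV_g$ over
functions which equal $1$ on the ball and decay at infinity. The number
$\Lambda$ is arbitrary but fixed.

Some condition like (c) is needed, since the holes could otherwise be
hidden behind a narrow neck.\footnote{For $r\geq R$, replace $\Psi$ by a
superharmonic smoothing of $\min(\Psi,\epsilon+2R/r)$. This gives a
Schwarzschild end of mass $4\epsilon R$.} It holds whenever $g$ lies between
two fixed multiples of $\delta$ on $r\geq R/2$, as in Corvino's
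construction. It also holds, with $\Lambda=4$, for the gluings of
Section~\ref{sec:upper}. Indeed, in the metric (\ref{metric}) the minimizer
$f$ is axisymmetric and has energy $\int e^U|\nabla f|^2d^3x$, and the Lemma
lets us keep $e^U\geq\frac12$.

We shall bound $m-M$ from below for large $R$, so we may assume $m\leq2M$.
In this section all constants depend on $\Lambda$ only. \emph{In $B_R$ we
measure lengths in units of $R$, and in the end in units of $S$.} In either
unit $A$, $d$ and $m$ tend to zero as $R\to\infty$.

\subsection{Filling in the holes}
We close the two inner ends conformally, as in~\cite{Bray}. Let $u$ be the
$g$-harmonic function which tends to $1$ at infinity and to $0$ at the
punctures. Then $\phi=u\Psi$ extends to a positive Euclidean harmonic
function on $B_1$. So $\hat g=u^4g$ is a complete metric on $\mathbb{R}^3$
with non-negative scalar curvature. It equals $\phi^4\delta$ on $B_1$ and
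$\phi_\infty^4\delta$ in the end, where $\phi_\infty=u\,(1+m/2|y|)$ is
harmonic. Let $\hat m\geq0$ be its mass.

Let $G_\xi$ be the decaying solution of
$\Delta_{\hat g}G_\xi=-4\pi\delta_\xi$. On $B_1$ we can write
\[
\phi(x)\phi(\xi)\,G_\xi(x)=\frac1{|x-\xi|}+\Gamma(x,\xi)\,,
\]
with $\Gamma$ symmetric and Euclidean harmonic in each variable. In the
end, $Z_\xi=\phi_\infty G_\xi$ is Euclidean harmonic. The function $1/u$ is
$\hat g$-harmonic away from the punctures, and comparison of the poles
gives $1/u=1+\sum a_i\phi(\xi_i)G_{\xi_i}$. In the two regions this reads
\begin{equation}
\label{match}
\phi=1-\sum_ia_i\Gamma(\cdot,\xi_i)\,,\qquad
1+\frac m{2|y|}=\phi_\infty+\sum_ia_i\phi(\xi_i)Z_{\xi_i}\,.
\end{equation}
In particular $\hat m\leq m$, and
\begin{equation}
\label{massid}
m-M=\hat m-2\sum_{i,j}a_ia_j\Gamma(\xi_i,\xi_j)\,.
\end{equation}

Condition (c) enters only at the following point. Take a positive harmonic
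function outside $B_{1/2}$ which is asymptotic to $k/|y|$. By comparison
with the capacitary potential, its minimum on $\partial B_{1/2}$ is at most
$k$ divided by the capacity. Apply this to $1-u$, for which
$k=\sum a_i\phi(\xi_i)\leq2A$. Harnack's inequality and the maximum
principle give $u=1-O(A)$ outside $B_{1/2}$. Hence $\phi=1+O(A)$, and the
$\hat g$-capacity of $B_{1/2}$ is at least $1/(2\Lambda)$. The same argument
for $G_\xi$ now gives $|\Gamma|\leq C$ on $B_{1/2}\times B_{1/4}$.

In the end we have $0<\phi_\infty\leq2$ and $Z_\xi>0$. A Kelvin transform
and Harnack's inequality show that $\phi_\infty$ and $|y|Z_\xi$ are
$1+O(1/|y|)$, with the corresponding bounds on derivatives.

Thus for $|\xi|\leq\frac14$ there are two \emph{controlled regions}, a ball
about $\xi$ of small fixed radius and the exterior of a sphere of large
fixed radius. In them $\hat g$ has uniformly bounded derivatives. The level
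sets of $G_\xi$ are nearly round spheres, and by the maximum principle they
have no further components. Moreover $|\nabla\log G_\xi|$ is comparable to
$1/|x-\xi|$ and to $1/|y|$ respectively.

\subsection{Curvature estimates}
We use three published results. They hold for asymptotically flat metrics
on $\mathbb{R}^3$ with non-negative scalar curvature and mass $\hat m$.
Geometric quantities now refer to $\hat g$.

\begin{itemize}
\item[(i)] If $Y_e$ is harmonic and asymptotic to $e\cdot y$, $|e|=1$, then
$\int|\nabla^2Y_e|^2/|\nabla Y_e|\leq16\pi\hat m$. This is due to Bray,
Kazaras, Khuri and Stern~\cite{BKKS}; see also~\cite[Thm.\,3.1]{BHKKZ}.
\item[(ii)] Let $G=G_\xi$, let $\Sigma_t=\{G=1/t\}$ have mean curvature
$\mathsf H$, and put
\[
W(t)=\int_{\Sigma_t}|\nabla G|^2\,,\qquad
F(t)=4\pi t+t^3W(t)-t^2\int_{\Sigma_t}\mathsf H\,|\nabla G|\,.
\]
Agostiniani, Mazzieri and Oronzio~\cite{AMO} show that $F$ is non-decreasing
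on regular values, with $F(0+)=0$. Its limit at infinity is $8\pi\hat m$;
see also~\cite{Miao}. On spherical regular level sets in a scalar-flat
region, with trace-free second fundamental form $\mathring h$,
\[
F'=\int_{\Sigma_t}\Bigl(\bigl|\nabla^{\Sigma}\log|\nabla G|\bigr|^2
+\tfrac12|\mathring h|^2+\tfrac34\bigl(\mathsf H-2|\nabla G|/G\bigr)^2\Bigr)\,.
\]
\item[(iii)] If the regular level set $\Sigma_t$ bounds a ball, then
$4\pi-t^2W(t)\leq4\pi\hat m/t$. This is Miao's inequality~\cite{Miao} for
the exterior of $\Sigma_t$, whose capacity is $t$.
\end{itemize}

Normalize $Y_e=e\cdot Y$ by $\phi_\infty Y=y+O(1/|y|)$. Green's formula gives
\begin{equation}
\label{dipole}
Z_\xi(y)=\frac1{|y-Y(\xi)|}+O(|y|^{-3})\,.
\end{equation}
In particular $|Y(\xi)|\leq C$ in the units of the end.

By (i), the function $f=|\nabla Y_e|^{1/2}-1$ has
$\int|\nabla f|^2\leq4\pi\hat m$, and $f=O(1/|y|)$. The identity
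$\Delta_{\hat g}\log G_0=-|\nabla\log G_0|^2$ yields Hardy's inequality
\[
\int f^2|\nabla\log G_0|^2\leq4\int|\nabla f|^2\leq16\pi\hat m\,.
\]
Consider a fixed compact subset of the interior of the controlled regions
for $\xi=0$. Near it $\nabla Y_e$ is bounded in $L^1$, and so on it
$\nabla Y_e$ is bounded in every $C^k$. Since $f\to0$ in $L^2$, we get
$|\nabla Y_e|\to1$ as $R\to\infty$, uniformly in the point and in $e$.
Thus $dY$ is almost an isometry there. In particular
\begin{equation}
\label{sep}
|Y(\xi_1)-Y(\xi_2)|\geq d/2\,,
\end{equation}
and (i) gives $\|\nabla^2Y\|_{L^2}\leq C\sqrt{\hat m}$ on such sets.

Let $\chi$ be a cutoff supported in such a set. The gradients of the
components of $Y$ form a frame, and
$\Ric(\nabla Y_e,\cdot)=\dv\nabla^2Y_e$. Integration by parts gives
\[
\|\chi\Ric\|_{L^2}^2\leq C\sqrt{\hat m}\,\|\chi^2\Ric\|_{H^1}\,.
\]
Here $\hat g$ is conformally flat and scalar-flat, so $\Ric$ is a trace-free
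Codazzi tensor and $|\Delta\Ric|\leq C|\Ric|$. Caccioppoli's inequality
gives $\|\chi^2\Ric\|_{H^1}\leq C\|\chi\Ric\|_{L^2}$. Hence
$\|\chi\Ric\|_{L^2}\leq C\sqrt{\hat m}$.

Next consider the trace-free tensor
\[
T=\Ric(G^4\hat g)-\Ric(\hat g)
=-\frac2G\Bigl(\nabla^2G-\frac{3\,dG\otimes dG-|\nabla G|^2\hat g}{G}\Bigr)\,.
\]
Splitting it into normal and tangential parts turns the formula in (ii) into
\begin{equation}
\label{Fprime}
F'=\frac18\int_{\Sigma_t}\frac{|T|^2}{|\nabla\log G|^2}\,.
\end{equation}
The total increase of $F$ is $8\pi\hat m$. By the coarea formula we conclude
that
\begin{equation}
\label{ric}
\|\Ric(\hat g)\|_{L^2}+\|\Ric(G_\xi^4\hat g)\|_{L^2}\leq C\sqrt{\hat m}\,.
\end{equation}
This holds for $\xi$ near $0$, on any fixed small shell about $\xi$ and on
any fixed distant shell in the end.

To pass from curvature to conformal factors, let $h$ be Euclidean harmonic,
either outside a ball with $h\to1$, or on a ball with $h=1+O(|x|^2)$.
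Neither $h-1$ nor $\partial h$ has a homogeneous part of degree zero. In
$L^2$ of a concentric sphere of radius $s$ we therefore have
$\|h-1\|\leq s\|\partial h\|\leq s^2\|\partial^2h\|$. Also
$\Ric(h^4\delta)=-2\partial^2h/h+O(|\partial h|^2/h^2)$. If
$|h-1|+s|\partial h|$ is small on the sphere, the quadratic term can be
absorbed, and
\begin{equation}
\label{elem}
\|h-1\|\leq Cs^2\,\|\Ric(h^4\delta)\|\,.
\end{equation}
In the applications below, the smallness follows from the bounds of the
previous subsection once the shell is chosen small enough or distant enough.

\subsection{The gain and the cost}
After inversion about $\xi$, the metric $G_\xi^4\hat g$ is a constant
multiple of $h^4\delta$, with $h=1+|x-\xi|\,\Gamma(x,\xi)$. By (\ref{ric})
and (\ref{elem}), $\Gamma(\cdot,\xi)$ is $O(\sqrt{\hat m})$ in $L^2$ of a
shell about $\xi$. Since $\Gamma$ is harmonic in each variable,
\begin{equation}
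\label{gamma1}
\|\Gamma\|_{C^2(B_s\times B_s)}\leq C\sqrt{\hat m}
\end{equation}
for a fixed small $s$.

On the diagonal there is a better bound. The integral
$t^2W=\int_{\Sigma_t}|\nabla\log G|^2$ is conformally invariant, so we may
compute it with $\delta$. With $x=\xi+r\omega$ and $|\omega|=1$,
\[
\log G=\text{const}-\log r
+r\bigl(\Gamma(\xi,\xi)-\omega\cdot\partial\log\phi(\xi)\bigr)+O(r^2)\,.
\]
On $\Sigma_t$ we have $r=t/\phi(\xi)^2+O(t^2)$. The term linear in $\omega$
averages out, and we obtain
\[
t^2W=4\pi-8\pi t\,\Gamma(\xi,\xi)/\phi(\xi)^2+O(t^2)\,.
\]
From $W'=-t^{-2}\int_{\Sigma_t}\mathsf H|\nabla G|$ we get
$(4\pi/t-tW)'=-F/t^3$. So for a fixed small $t_0$,
\[
\frac{8\pi\,\Gamma(\xi,\xi)}{\phi(\xi)^2}
=\int_0^{t_0}\frac{F}{t^3}\,dt+\frac{4\pi-t_0^2W(t_0)}{t_0}\,.
\]
The metric $|x-\xi|^{-4}\delta$ is flat. Hence (\ref{gamma1}) and
(\ref{match}) give $|T|\leq C\sqrt{\hat m}/|x-\xi|$ near $\xi$, and
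(\ref{Fprime}) gives $F\leq C\hat m\,t^3$ for $t\leq t_0$. The last term is
bounded by (iii). We conclude that $\Gamma(\xi_i,\xi_i)\leq C\hat m$.

With $\Gamma_{ij}=\Gamma(\xi_i,\xi_j)$ we have
\[
\sum_{i,j}a_ia_j\Gamma_{ij}=A\sum_ia_i\Gamma_{ii}
-a_1a_2(\Gamma_{11}-2\Gamma_{12}+\Gamma_{22})\,.
\]
The second difference is $O(d^2\sqrt{\hat m})$ by (\ref{gamma1}), and
$4a_1a_2d^2=MQ$. So (\ref{massid}) gives
$m-M\geq(1-CA^2)\hat m-CMQ\sqrt{\hat m}$. In the original units, for large
$R$,
\begin{equation}
\label{gain}
m-M\geq\frac{\hat m}2-C\,\frac{M^2Q^2}{R^7}\,.
\end{equation}

It remains to bound $\hat m$ from below, which we do in the end. Apply
(\ref{ric}) and (\ref{elem}) to $h=\phi_\infty$. Apply them also to the
Kelvin transform of $Z_{\xi_i}$ about $Y(\xi_i)$, which by (\ref{dipole}) has
the required form. We find that the decaying harmonic functions
\[
\phi_\infty-1\qquad\text{and}\qquad Z_{\xi_i}-|y-Y(\xi_i)|^{-1}
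\]
are $O(\sqrt{\hat m})$ in $L^2$ of shells of fixed size. So their quadrupole
moments are $O(\sqrt{\hat m})$ as well. The left side of the second
equation in (\ref{match}) has no quadrupole moment. Hence the trace-free
part of the matrix
\[
\sum_ia_i\phi(\xi_i)\,Y(\xi_i)\otimes Y(\xi_i)
\]
is $O(\sqrt{\hat m})$. This matrix has rank at most two, so minus one third
of its trace is an eigenvalue of the trace-free part. By (\ref{sep}) the
trace is at least
\[
\frac{a_1a_2}{2A}\,|Y(\xi_1)-Y(\xi_2)|^2\geq\frac Q{16}\,.
\]
In the original units this says $\hat m\geq cQ^2/S^5$. Inserting it into
(\ref{gain}) we arrive at

\statement{Theorem 3} For every $\Lambda$ there are $c,C>0$, depending only
on $\Lambda$, and $R_0=R_0(\Lambda,a_1,a_2,d)$ with the following property.
If $S\geq R\geq R_0$, then every metric satisfying (a), (b) and (c) has
\[
m-M\geq c\,\frac{Q^2}{S^5}-C\,\frac{M^2Q^2}{R^7}\,.
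\]
For $\Lambda\geq4$ and $S\geq2R$ this is sharp up to the constants, by
(\ref{upper}). In particular, if $S/R$ stays bounded, as in Corvino's
original construction, then the energy increases for all large $R$.

\section{Conclusion}
Brill waves suffice to join Brill-Lindquist data smoothly and exactly to a
Schwarzschild end of smaller mass. The data can be left untouched on any
ball about the centre of mass that contains the punctures. For a large ball
of radius $R$ the removable energy is of order $M^2Q^2/R^7$, and to remove
any energy at all the transition must extend to a radius of order
$R^{7/5}M^{-2/5}$. Neither exponent improves if axisymmetry, the Brill form
or the vacuum condition is given up, as long as the scalar curvature stays
non-negative and the capacity condition (c) holds. The same law accounts for
the increase of mass seen numerically on annuli with $S=2R$.

We have not determined the optimal constants in (\ref{law}), and they may
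differ between Brill gluings and general ones. Theorem~1 shows that the
infimum of the energy over Brill gluings is never attained. Its value when
the inner sphere is close to the horizons remains open.

\end{document}
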